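\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title{Variable selection under arbitrary structure:\\ minimax risk and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study variable selection when the unknown support belongs to an arbitrary class and the observations on and off the support follow an arbitrary pair of distributions. We show that the minimax risk is characterized by the best union bound for a scan selector. The result is non-asymptotic and holds at every level of risk. The lower bound loses an absolute constant and a discount on each marginal probability that depends neither on the class nor on the dimension. Its proof rests on a new Bayes lower bound built from exchangeable pairs of supports. In Gaussian and other light tail location models, we obtain the threshold of exact recovery with its sharp constant for every sequence of classes whose threshold diverges, as well as sharp conditions for almost full recovery. We also obtain sharp conditions for the structured selection of groups, uniformly in the group size.
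\end{abstract}

\section{Introduction}

Let $\Theta$ be a subset of $\{0,1\}^d$ and let $P_0,P_1$ be two probability measures on a common space. We observe independent random variables $X_1,\dots,X_d$, where $X_j$ has distribution $P_{\eta_j}$ and $\eta\in\Theta$ is unknown. The aim is to find $\eta$, which we identify with its support. The class $\Theta$ describes what is known about the relevant variables. They may, for instance, fill a few groups, form a tree, or be the edges of a matching. We call this the \emph{structured selection problem}.

A \emph{selector} $\hat\eta$ is a possibly randomized function of the data with values in $\{0,1\}^d$, and $|\hat\eta-\eta|$ is the number of its errors. For a nondecreasing loss $w$ with $w(0)=0$, the minimax risk is
\[
R_w=\inf_{\hat\eta}\max_{\eta\in\Theta}\E_\eta\, w(|\hat\eta-\eta|).
\]
Here and for the other quantities indexed by $w$, we omit the subscript when $w(m)=m$ and use the subscript $h$ when $w(m)=\one(m\ge h)$. Thus $R$ is the minimax Hamming risk and $R_1$ is the minimax probability of wrong recovery. Along a sequence of problems, \emph{exact recovery} means $R\to0$ or, in a weaker form, $R_1\to0$. For supports of size $s$, \emph{almost full recovery} means $R=o(s)$.

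The class of all supports of size $s$ was studied in \cite{BNST,GS} and by Butucea, Mammen, Ndaoud and Tsybakov \cite{BMNT}, whose paper is our starting point. Under a monotone likelihood ratio (MLR) assumption, they compare $R$ with the risk of the best separable selector in the regime where exact recovery fails, and they ask for a characterization in the remaining regime. They also find sharp thresholds for light tail noise, and thresholds up to constants for groups. Their arguments use the invariance of the class under all permutations.

For other classes, sharp thresholds of exact recovery have been found one at a time. Examples are submatrices \cite{BIS}, Hamiltonian cycles \cite{Bag}, nearest neighbor graphs \cite{DWXY} and bipartite matchings \cite{DCK}. Three general results are closest to ours. Krishnamurthy \cite{Kri} bounds $R_1$ for any finite class in Gaussian noise, with a gap of a factor at least 2 in the signal strength. Lee, Pernice, Rajaraman and Zadik \cite{LPRZ} treat any class of supports of equal size when $P_1$ is a point mass at 1 and $P_0$ is Bernoulli($p$). They find, up to a constant factor, the value of $p$ at which the normalized risk crosses a fixed level in $(0,1)$. Hou and Liu \cite{HL} obtain the threshold of almost full recovery for ``uniformly sparse'' classes, under a regularity condition on $(P_0,P_1)$. They list classes that are not uniformly sparse, and a unified treatment of exact recovery, as open problems.

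We give a characterization of the minimax risk that needs no assumption on $\Theta$ and covers all regimes of recovery. It is stated and proved in Section~\ref{s:main}. Give each candidate support a list of threshold patterns that speak against it, so that no data vector can pass the lists of two distant candidates. The union bound then controls the risk of the selector that scans these lists. Theorem~\ref{t:main} says that no selector does substantially better than the best such union bound.

This is a statistical analogue of the Kahn--Kalai conjecture \cite{KK}, proved in \cite{FKNP,PP}. Those results concern the appearance of a given monotone property, and we do not use them. Here one must show that all selectors fail, although the competitors of the true support may be individually unlikely and the risk may come from rare events. We borrow two ideas from that literature, which are also used in \cite{LPRZ}. One is Talagrand's duality between covers and spread measures \cite{Tal}. The other is the resampling step in the spread lemma of \cite{ALWZ}, in the Bayesian form given in \cite{MNSZ}.

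Section~\ref{s:loc} applies the theorem to light tail location models. For Gaussian noise and any class, a combinatorial quantity $a^*$ gives the critical signal strength up to an additive error $O(\sqrt{\log(2+a^*)})$. We compute $a^*$ for double sparsity and for multidimensional assignments. Section~\ref{s:group} deals with groups. The results are sharp when a single observation becomes highly informative, as in the sparse regimes of \cite{BMNT}. They do not give sharp constants when the signal per coordinate stays bounded, and we make no claim about computing time.

\section{Minimax and Bayes risks for the structured selection problem}\label{s:main}

We first note that the MLR property costs no generality. Let $\mu=(P_0+P_1)/2$ and $g=dP_1/d\mu$. The statistic $g(X_j)$ is sufficient. If $G$ is its distribution function under $\mu$, its randomized probability integral transform has densities $2-G^{-1}$ and $G^{-1}$ on $(0,1)$ under $P_0$ and $P_1$. We therefore assume that the $X_j$ are real, with Lebesgue densities $f_0,f_1$, and that $L=f_1/f_0\in[0,\infty]$ is nondecreasing on $\{f_0+f_1>0\}$. The error probabilities of the threshold $t$ are
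\[
e_0(t)=P_0(X\ge t),\qquad e_1(t)=P_1(X\le t).
\]
They are continuous, and $e_0+e_1\le1$. Below, $C$ denotes absolute constants that may change from line to line.

\subsection{Scan selectors and the union bound}

A \emph{pattern} is a pair $(U,t)$ with $U\subseteq\{1,\dots,d\}$ and $t\in\R^U$. It \emph{occurs against} $\eta$ at $x\in\R^d$ if, for all $j\in U$,
\[
x_j\ge t_j\ \text{ when }\eta_j=0,\qquad x_j\le t_j\ \text{ when }\eta_j=1.
\]
The empty pattern always occurs. Give each $\eta\in\Theta$ a finite list $\mathcal L_\eta$ of patterns, each with a weight $v\ge0$. Let $T_\eta(x)$ be the largest weight of a pattern of $\mathcal L_\eta$ that occurs against $\eta$ at $x$, or $0$ if there is none. The lists are \emph{$w$-separating} if
\begin{equation}\label{e:sep}
\max\{T_\eta(x),T_{\eta'}(x)\}\ge w(|\eta-\eta'|)\qquad\text{for all }\eta,\eta'\in\Theta,\ x\in\R^d .
\end{equation}
This condition does not involve $P_0$ or $P_1$. Given two \emph{price} functions $c_0,c_1:\R\to[0,1]$, put
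\begin{equation}\label{e:psi}
\Psi_w[c]=\inf_{w\text{-separating lists}}\ \max_{\eta\in\Theta}\ \sum_{(U,t,v)\in\mathcal L_\eta}v\prod_{j\in U}c_{\eta_j}(t_j).
\end{equation}
We call the product the price of the pattern, and the sum the cost of the list. Write $\Psi_w=\Psi_w[e]$.

The \emph{scan selector} $\hat\eta$ minimizes $T_\eta(X)$ over $\eta\in\Theta$. By \eqref{e:sep} it satisfies $w(|\hat\eta-\eta|)\le T_\eta(X)$ for every $\eta\in\Theta$, and hence
\begin{equation}\label{e:union}
\E_\eta\,w(|\hat\eta-\eta|)\le\sum_{(U,t,v)\in\mathcal L_\eta}v\,\PP_\eta\big((U,t)\text{ occurs against }\eta\big).
\end{equation}
So $R_w\le\Psi_w$. As an example, the $d$ patterns $(\{j\},t)$ with weight 1 are separating for the loss $\one(m\ge1)$. For supports of size $s$ they cost $se_1(t)+(d-s)e_0(t)$, and the infimum over $t$ is the separable risk $\Psi_{\rm sep}(d,s)$ of \cite{BNST,BMNT}. Longer patterns are what allows a selector to use the structure of $\Theta$.

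For $K\ge2$, define the discounted prices
\[
e_b^K(t)=\begin{cases}e_b(t)/K&\text{if }e_b(t)\le1-1/K,\\ 1&\text{otherwise,}\end{cases}
\qquad b=0,1,
\]
and write $\Psi^K_w=\Psi_w[e^K]$. Finally, with $E_b$ the expectation under $P_b$, let
\[
B=\max\big\{2,\ (E_0\log^2L)^{1/2},\ (E_1\log^2L)^{1/2}\big\}.
\]

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, if $B<\infty$ and $K\ge CB^{10}$, then for every class $\Theta$ and every loss $w$,
\begin{equation}\label{e:main}
R_w\le\Psi_w\qquad\text{and}\qquad\Psi_w^K\le24\,R_{w(4\,\cdot)} .
\end{equation}
In particular,
\[
\tfrac1{96}\,\Psi^K\le R\le\Psi,\qquad\qquad\tfrac1{24}\,\Psi_1^K\le R_1\le\Psi_1 .
\]
Moreover, if $R_1<1/24$, then $\Psi^K\le24R_1$.
\end{theorem}

The discount changes the logarithm of an error probability by $O(\log B)$, while $B$ is the scale of the log-likelihood ratio itself. In Sections \ref{s:loc} and \ref{s:group} it is absorbed by a lower order change of the signal. Pairs with $B=\infty$ are covered as follows.

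\begin{corollary}\label{c:all}
For any $P_0,P_1$, any $\ve\in(0,e^{-2})$ and $K=C\log^{10}(1/\ve)$, we have $\Psi^K/96-d^2\ve\le R\le\Psi$.
\end{corollary}

\begin{proof}
Replace $P_b$ by $(1-\ve)P_b+\ve P_{1-b}$. The new pair has the MLR property and $B\le\log(1/\ve)$. Its error probabilities are $(1-\ve)e_b+\ve(1-e_{1-b})\ge e_b$, so $\Psi^K$ does not decrease. The law of the sample moves by at most $d\ve$ in total variation, so $R$ changes by at most $d^2\ve$.
\end{proof}

\subsection{A lower bound from exchangeable pairs}

Let $B<\infty$. We first discretize the line into closed intervals $z=[z^-,z^+]$, called \emph{cells}. We write $e_0(z)=e_0(z^-)$ and $e_1(z)=e_1(z^+)$, with the value 1 at an infinite endpoint. To each cell we attach a distribution that is a mixture component of both $P_0$ and $P_1$.

\begin{lemma}\label{l:cells}
Let $M=C_0B^2$, where $C_0\ge8$ is a large absolute constant. The line can be covered by at most $M$ cells, each having a probability density $q_z$ and numbers $p_0(z),p_1(z)\in(0,1)$, so that the following holds. Call $z$ \emph{rare for $b$} if $p_b(z)<1-1/M$.
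\begin{itemize}
\item[(a)] $p_b(z)q_z\le f_b$ for $b=0,1$.
\item[(b)] Every cell is rare for at least one $b$. If $z$ is rare for $b$, then $e_b(z)\le\min\{2p_b(z),\,1-1/M\}$.
\item[(c)] The function $u_{b,z}=\log\big(f_b/(p_b(z)q_z)\big)\ge0$ satisfies $E_bu_{b,z}\le M$. If $z$ is not rare for $b$, then $E_bu_{b,z}\le2$.
\end{itemize}
\end{lemma}

A \emph{move} from $\eta$ to $\eta'$ is a triple $A=(\eta,\eta',z)$, where $\eta\ne\eta'$ belong to $\Theta$ and $z=(z_j)_{j\in D}$ assigns a cell to each element of $D=\{j:\eta_j\ne\eta'_j\}$. Its \emph{size} is $|D|$ and its \emph{reverse} is $\bar A=(\eta',\eta,z)$. Put
\[
V(A)=\{j\in D:\ z_j\text{ is rare for }\eta_j\}.
\]
By Lemma \ref{l:cells}(b), $V(A)\cup V(\bar A)=D$.

Let $\beta=\kappa/(eM)^3$, where $\kappa$ is a small absolute constant chosen in Appendix \ref{a:A}. A \emph{certificate} consists of a prior $\pi$ on $\Theta$ and a nonnegative measure $Q$ on moves such that $Q(A)=Q(\bar A)$ for all $A$ and, for all $\eta$,
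\begin{align}
Q(\text{moves from }\eta)&\le\pi(\eta),\label{e:Q1}\\
Q(\text{moves from }\eta\text{ of size }m\text{ with }U\subseteq D,\ z_U=y)&\le\pi(\eta)\prod_{j\in U}\beta\,p_{\eta_j}(y_j).\label{e:Q2}
\end{align}
Condition \eqref{e:Q2} is imposed for all $1\le m\le d$, all $U$ with $|U|>m/M$, and all $y=(y_j)_{j\in U}$ such that each cell $y_j$ is rare for $\eta_j$. In words, $Q$ must not ask for any particular rare configuration more often than the noise supplies it. Let $\PP_\pi$ be the joint law of $\eta\sim\pi$ and the data.

\begin{theorem}\label{t:lower}
For every certificate $(\pi,Q)$, every selector $\hat\eta$ and every integer $h\ge1$,
\[
\PP_\pi\big(|\hat\eta-\eta|\ge h/4\big)\ \ge\ \tfrac1{12}\,Q(\text{moves of size at least }h).
\]
\end{theorem}

Lemma \ref{l:cells} and Theorem \ref{t:lower} are proved in Appendix \ref{a:A}. The idea is to draw $X_j$ from $q_{z_j}$ for $j\in D$, which makes the two ends of a move indistinguishable. The resulting planted model need not be close to the true one, so a total variation bound is not available. We show instead that, if a selector has small risk, its probability of success in the planted model is exponentially small in the size $m$, with a rate that can be made large. On the other hand, with substantial probability under the true model, the likelihood ratio of the planted model is at least of order $e^{-Cm}$. These two facts are incompatible.

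\subsection{Proof of Theorem \ref{t:main}}

Only the lower bounds remain to be proved. Let $\mathsf v$ be the maximum of $\frac12\sum_AQ(A)w(|D|)$ over all certificates. Multiplying the inequality of Theorem \ref{t:lower} by $w(h)-w(h-1)$ and summing over $h$ gives
\[
\mathsf v\le6R_{w(4\,\cdot)} .
\]
The number $\mathsf v$ is the value of a finite, feasible and bounded linear program, with variables $\pi(\eta)$ and one variable for each pair $\{A,\bar A\}$. By duality there are multipliers $\lambda_\eta\ge0$ for \eqref{e:Q1} and $\lambda_\eta(m,U,y)\ge0$ for \eqref{e:Q2} with two properties. First, for every $\eta$,
\begin{equation}\label{e:d1}
\lambda_\eta+\sum_{m,U,y}\lambda_\eta(m,U,y)\prod_{j\in U}\beta\,p_{\eta_j}(y_j)\le\mathsf v .
\end{equation}
Second, for every move $A=(\eta,\eta',z)$ of size $m$,
\begin{equation}\label{e:d2}
\lambda_\eta+\lambda_{\eta'}+\sum_{\substack{U\subseteq V(A)\\|U|>m/M}}\lambda_\eta(m,U,z_U)+\sum_{\substack{U\subseteq V(\bar A)\\|U|>m/M}}\lambda_{\eta'}(m,U,z_U)\ge w(m).
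\end{equation}

We now build the lists. Put in $\mathcal L_\eta$ the empty pattern with weight $4\lambda_\eta$. For each $(m,U,y)$, add the pattern on $U$ with $t_j=y_j^-$ if $\eta_j=0$ and $t_j=y_j^+$ if $\eta_j=1$, and give it the weight $4(2eM)^{|U|}\lambda_\eta(m,U,y)$. These thresholds are finite by Lemma \ref{l:cells}(b).

To check \eqref{e:sep}, take $\eta\ne\eta'$ and $x$, and choose cells $z_j\ni x_j$ for $j\in D$. All the patterns that appear in \eqref{e:d2} occur at $x$, and one of the four terms there is at least $w(m)/4$. If it is $\lambda_\eta$ or $\lambda_{\eta'}$, an empty pattern has weight at least $w(m)$. Otherwise we use
\[
\sum_{U\subseteq D,\ |U|>m/M}(2eM)^{-|U|}\le\sum_{i>m/M}\Big(\frac{em}{i}\Big)^i(2eM)^{-i}\le1 .
\]
It shows that some pattern in the large sum has weight at least $w(m)$. So the lists are $w$-separating.

If $K\ge M$ and $y_j$ is rare for $b$, then Lemma \ref{l:cells}(b) bounds the discounted price of the corresponding threshold by $2p_b(y_j)/K$. Hence for $K\ge4eM/\beta$, inequality \eqref{e:d1} bounds the cost of each list by $4\mathsf v$. This proves \eqref{e:main}.

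For the last assertion take $w(m)=\one(m\ge1)$. If $R_1<1/24$, then $\lambda_\eta\le\mathsf v<1/4$, so the empty patterns were never used above. Delete them and multiply the weight of the pattern $(m,U,y)$ by $m$. The new lists are separating for the Hamming loss. Since $m\le M|U|\le M^{|U|}$, their cost is at most $4\mathsf v\le24R_1$ when $K\ge4eM^2/\beta$. This last quantity is an absolute constant times $B^{10}$. \qed

\medskip
If $\pi$ is held fixed in the linear program, the same proof gives \eqref{e:main} for the Bayes risk under any prior $\pi$, with the maximum in \eqref{e:psi} replaced by the $\pi$-average.

\section{Structured selection in light tail location models}\label{s:loc}

Let $\nu\ge1$ and $a>0$. We observe
\begin{equation}\label{e:loc}
X_j=\mu_j+\xi_j,\qquad \mu_j\ge a\ \text{ if }\eta_j=1,\qquad\mu_j=0\ \text{ if }\eta_j=0,
\end{equation}
where $\eta\in\Theta$ and the noise level is normalized to 1. The law of $\xi$ belongs to the class $\mathcal P_\nu$ defined by
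\[
\PP(\epsilon_j\xi_j\ge r_j\text{ for all }j\in U)\le\exp\Big(-\sum_{j\in U}r_j^\nu/\nu\Big)
\]
for all $U$, all signs $\epsilon_j$ and all $r_j>0$. This class contains the independent light tail noises of \cite{BMNT}. For $\nu=2$ it also contains every vector, dependent or not, with $\E e^{\langle u,\xi\rangle}\le e^{\|u\|^2/2}$ for all $u$.

Let $\bar R_w(a)$ be the minimax risk over $\eta$, $\mu$ and $\mathcal P_\nu$. Let $R_w(a)\le\bar R_w(a)$ be the minimax risk in the submodel where $\mu=a\eta$ and the $\xi_j$ are independent with the Subbotin density proportional to $e^{-|x|^\nu/\nu}$. For $\nu=2$ this is white Gaussian noise. Define $\Phi_w(a)=\Psi_w[c]$ with the prices
\[
c_0(t)=\exp(-t_+^\nu/\nu),\qquad c_1(t)=\exp(-(a-t)_+^\nu/\nu).
\]
The function $\Phi_w$ is nonincreasing in $a$.

\begin{theorem}\label{t:loc}
Let $\Delta(a)=C_\nu\log^{1/\nu}(2+a)$, where $C_\nu$ depends only on $\nu$. For every $\Theta$, $w$ and $a$, we have $\bar R_w(a)\le\Phi_w(a)$ and $\Phi_w(a+\Delta(a))\le24R_{w(4\,\cdot)}(a)$. In particular,
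\[
\tfrac1{96}\,\Phi\big(a+\Delta(a)\big)\le R(a)\le\bar R(a)\le\Phi(a).
\]
\end{theorem}

Thus, up to the shift $\Delta(a)$, the condition $\Phi(a)\to0$ is necessary and sufficient for exact recovery, and $\Phi(a)=o(s)$ is necessary and sufficient for almost full recovery. The theorem also gives $\bar R(a+\Delta(a))\le96R(a)$. In this sense, white Gaussian noise is least favorable among all sub-Gaussian noise vectors, whatever the class.

For an integer $h\ge1$, define the critical value
\[
a^*(h)=\inf\{a>0:\ \Phi_h(a)<1/2\},\qquad a^*=a^*(1).
\]

\begin{corollary}\label{c:sharp}
The following holds for every class $\Theta$.
\begin{itemize}
\item[(i)] If $a>a^*(h)+2y$ with $y>0$, then $\bar R_h(a)\le e^{-y^\nu/\nu}$.
\item[(ii)] If $a\le a^*(h)-\Delta(a^*(h))$, then in the Subbotin submodel every selector has $\PP_\eta(|\hat\eta-\eta|\ge h/4)\ge1/48$ for some $\eta\in\Theta$.
\item[(iii)] Along any sequence of classes with $a^*\to\infty$, we have $\bar R(a)\to0$ if $a\ge a^*+C'_\nu\log^{1/\nu}a^*$, where $C_\nu'$ depends only on $\nu$.
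\end{itemize}
\end{corollary}

So whenever $a^*\to\infty$, both forms of exact recovery have a sharp phase transition at $a^*$. By Fano's inequality, in the Gaussian case this covers every sequence of classes with supports of size at most $s$ and $s^{-1}\log|\Theta|\to\infty$.

The value $a^*(h)$ can be found by counting. We illustrate this for $\nu=2$. Put
\[
\mathsf a(H_1,H_2,H)=\max\{u+v:\ u,v\ge0,\ u^2\le2H_1,\ v^2\le2H_2,\ u^2+v^2\le2H\}.
\]

\begin{proposition}\label{p:ex}
Let $\nu=2$.

\emph{(i) Double sparsity.} Split the coordinates into $N$ groups of size $n$. Let $\Theta$ consist of the supports that meet exactly $g$ groups, each in exactly $s$ coordinates, where $1\le g<N$ and $1\le s<n$. Then $|a^*-\max(a_1,a_2)|\le C$, where
\[
a_1=\mathsf a\big(\log(gs),\,\log(g(n-s)),\,\log(gs(n-s))\big),\qquad
a_2=\sqrt{\frac{2\log g}{s}}+\sqrt{\frac{2\log(N-g)}{s}+2\log\frac ns}.
\]

\emph{(ii) Assignments.} Let $q,n\ge2$ and index the coordinates by $\{1,\dots,n\}^q$. Let $\Theta$ consist of the sets of $n$ entries no two of which share an index in any of the $q$ directions. For $1\le m\le n$ and $\bar m=\max(m,n^{1-1/q})$,
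\[
a^*(2m)=\sqrt{2\log(n/\bar m)}+\sqrt{2(q-1)\log\bar m}+O(1),
\]
where $O(1)$ depends only on $q$. In particular, $a^*=\sqrt{2q\log n}+O(1)$.
\end{proposition}

Signal conditions for double sparsity were given up to constant factors, in regression, in \cite{LLZY}. For $q=2$, part (ii) recovers the threshold $2\sqrt{\log n}$ of \cite{DCK}. For $q\ge3$, the proof shows that changes of a bounded number of entries are already excluded at $2\sqrt{\log n}+O(1)$. The threshold of exact recovery is larger, and it is set by changes of about $n^{1-1/q}$ entries. Thus an analysis of local configurations alone cannot find it.

\section{Structured selection of groups}\label{s:group}

We now observe independent vectors $Y_j=\theta_j+\xi_j$ in $\R^k$, where $\xi_j$ is standard normal, $\|\theta_j\|\ge a$ if $\eta_j=1$, and $\theta_j=0$ otherwise. The set $\eta$ of active groups belongs to an arbitrary class $\Theta$. In this section $R_w(a)$ is the minimax risk over $\eta$ and $\theta$. We scan the norms $X_j=\|Y_j\|$, and write $\Psi_w(a)$ for \eqref{e:psi} with the prices
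\[
e_0(t)=\PP(\|\xi_1\|\ge t),\qquad e_1(t)=\PP(\|\theta+\xi_1\|\le t),\quad\|\theta\|=a .
\]
The information carried by one group is measured by $\tau=a^4/(k+a^2)$.

\begin{theorem}\label{t:group}
Let $\tau\ge2$ and $\ve=C\sqrt{(\log\tau)/\tau}$, where $C$ is a large absolute constant. For all $k$, $\Theta$ and $w$, we have $R_w(a)\le\Psi_w(a)$ and $\Psi_w((1+\ve)a)\le24R_{w(4\,\cdot)}(a)$. In particular,
\[
\tfrac1{96}\,\Psi\big((1+\ve)a\big)\le R(a)\le\Psi(a).
\]
\end{theorem}

When $\tau\to\infty$, the conditions $\Psi(a)\to0$ and $\Psi(a)=o(s)$ are therefore necessary and sufficient for exact and almost full recovery, up to a factor $1+o(1)$ in $a$. The group size may vary arbitrarily. For the class of all supports of size $s$, the two transitions were located in \cite{BMNT} at $\tau\asymp\log d$ and $\tau\asymp\log(d/s)$, so they fall in this regime when $d/s\to\infty$.

\appendix
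\section{Proofs for Section \ref{s:main}}\label{a:A}

\noindent\textbf{Proof of Lemma \ref{l:cells}.}
Since $B<\infty$, the measures $P_0$ and $P_1$ are equivalent. Choose $t_0$ with $e_0(t_0)=e_1(t_0)=:\alpha$, so that $\alpha\le1/2$. The Bretagnolle--Huber inequality $e_0+e_1\ge\frac12\exp(-E_1\log L)$ (see \cite[Lemma 2.6]{Tsy}) gives $\alpha\ge e^{-B}/4$. Put $\ell=B\sqrt{2M}$ and $N=\lceil2(\ell+\log M)\rceil$. Then $N\le CM/\sqrt{C_0}$. For $1\le i\le N$ choose $t_i$ and $t_{-i}$ with
\[
e_0(t_i)=e_1(t_{-i})=2^{-i}\alpha .
\]
The points $t_{-N}<\dots<t_N$ cut the line into $2N+2\le M$ cells. Let $t(z)$ be the finite endpoint of $z$ that is farthest from $t_0$, and set $p_b(z)=e_b(t(z))$. Then $p_b(z)\ge2^{-N}\alpha$ and $p_0(z)+p_1(z)\le1$.

\emph{Part (b).} By symmetry, consider a cell to the right of $t_0$. It is rare for 0, with $e_0(z)\le\min\{2p_0(z),1/2\}$. If it is bounded, then $e_1(z)=p_1(z)$, which gives the claim for $b=1$. The cell $[t_N,\infty)$ is not rare for 1, because
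\[
1-e_1(t_N)\le P_1(\log L>\ell)+e^\ell e_0(t_N)\le B^2/\ell^2+e^\ell2^{-N-1}\le1/M .
\]

\emph{Part (a).} Write $p_b=p_b(z)$ and $t=t(z)$. Let $q_z=I^{-1}\min(f_0/p_0,f_1/p_1)$, where $I$ is the integral of the minimum. Since $L$ is monotone, either the minimum equals $f_0/p_0$ on all of $(t,\infty)$, or it equals $f_1/p_1$ on all of $(-\infty,t)$. In both cases $I\ge1$, which proves (a).

\emph{Part (c).} Since $I\le1/p_b$, we have $u_{b,z}\le2\log(1/p_b)+|\log L|$. Hence
\[
(E_bu_{b,z}^2)^{1/2}\le2\log(1/p_b)+B\le2N+3B+3\le M
\]
if $C_0$ is large. If $z$ is not rare for $b$, then $E_b(1-e^{-u_{b,z}})=1-p_b\le1/M$, so $P_b(u_{b,z}>1)\le2/M$. The Cauchy--Schwarz inequality gives $E_bu_{b,z}\le1+(B+2)\sqrt{2/M}\le2$. \qed

\medskip
We now prepare the proof of Theorem \ref{t:lower}. Fix a certificate. We discard the supports with $\pi(\eta)=0$, since no move of positive mass starts or ends there. For a move $A=(\eta,\eta',z)$, let $\PP_A$ be the product law with density $q_{z_j}$ for $j\in D$ and $f_{\eta_j}$ for $j\notin D$. Then
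\[
\PP_A=\PP_{\bar A},\qquad\Lambda_A(x):=\frac{d\PP_A}{d\PP_\eta}(x)=\prod_{j\in D}\frac{q_{z_j}}{f_{\eta_j}}(x_j).
\]

\begin{lemma}\label{l:overlap}
Let $A$ be a move from $\eta$ of size $m$, and let $1\le J\le M$. Then
\[
\sum_{\tilde A}\frac{Q(\tilde A)}{\pi(\eta)}\,\E_\eta[\Lambda_A\Lambda_{\tilde A}]\le\sum_{i>m/J}\Big(\frac{\kappa J}{M^2}\Big)^i,
\]
where the first sum is over the moves $\tilde A$ from $\eta$ of size $m$ with $|V(\tilde A)\cap D|>m/J$.
\end{lemma}

\begin{proof}
Let $\tilde D$ and $\tilde z$ be the set and the cells of $\tilde A$, and put $U=V(\tilde A)\cap D$. By independence and Lemma \ref{l:cells}(a),
\[
\E_\eta[\Lambda_A\Lambda_{\tilde A}]=\prod_{j\in D\cap\tilde D}\int\frac{q_{z_j}q_{\tilde z_j}}{f_{\eta_j}}\le\prod_{j\in D\cap\tilde D}\frac1{p_{\eta_j}(\tilde z_j)}\le e^{2m/M}\prod_{j\in U}\frac1{p_{\eta_j}(\tilde z_j)} .
\]
Group the moves $\tilde A$ according to $(U,\tilde z_U)$. By \eqref{e:Q2}, a group with $|U|=i>m/J$ contributes at most $e^{2m/M}\beta^i\le(e^2\beta)^i$. There are at most $\binom miM^i\le(eJM)^i$ such groups, and $e^3JM\beta=\kappa J/M^2$.
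\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:lower}.}
By conditioning on the randomization, we may assume that $\hat\eta$ is deterministic. Let
\[
\mathcal F=\{(\eta,x):|\hat\eta(x)-\eta|\ge h/4\},\qquad\rho=\PP_\pi(\mathcal F).
\]
For $m\ge h$, let $\mathcal A_m$ be the set of moves $A$ of size $m$ with $|V(\bar A)|\ge m/2$. Sums over $m$ are taken over $m\ge h$. For every move $A$ of size $m$, at least one of $A$ and $\bar A$ lies in $\mathcal A_m$. Since $Q$ is symmetric,
\[
\delta:=\sum_mQ(\mathcal A_m)\ge\tfrac12\,Q(\text{moves of size at least }h).
\]
It suffices to prove $\rho\ge\delta/6$. Define
\[
Z_m(\eta,x)=\sum_{A\in\mathcal A_m\text{ from }\eta}\frac{Q(A)}{\pi(\eta)}\Lambda_A(x).
\]
For every function $\varphi\ge0$,
\begin{equation}\label{e:plant}
\E_\pi[Z_m\varphi]=\sum_{A=(\eta,\eta',z)\in\mathcal A_m}Q(A)\,\E_A\varphi(\eta,X).
\end{equation}

\emph{Step 1: success is unlikely in the planted model.} Put $S_m=\E_\pi[Z_m\one_{\mathcal F^c}]$. We look at each move from its other end. Let
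\[
Y(\eta',x)=\sum_{A=(\eta,\eta',z)\in\mathcal A_m}\frac{Q(A)}{\pi(\eta')}\,\Lambda_{\bar A}(x)\,\one\big(|\hat\eta(x)-\eta|<h/4\big),
\]
where $\eta'$ is fixed in the sum. By \eqref{e:plant} and $\PP_A=\PP_{\bar A}$, we have $S_m=\E_\pi Y$. The triangle inequality shows that $Y$ vanishes outside $\mathcal F$. Hence $S_m^2\le\rho\,\E_\pi Y^2$.

Two moves $A_1,A_2$ contribute jointly to $Y^2$ only if their starting points are at distance less than $h/2\le m/2$. They have the same end point and the same size, so $|D_2\setminus D_1|<m/4$. It follows that $|V(\bar A_2)\cap D_1|>m/4$. Apply Lemma \ref{l:overlap} to $\bar A_1$ with $J=4$, using $Q(A_2)=Q(\bar A_2)$, and sum over $A_1$. For $\kappa\le1/8$ we get $\E_\pi Y^2\le2\delta M^{-2}(4\kappa)^{m/4}$, and so
\begin{equation}\label{e:S}
S_m\le M^{-1}\sqrt{2\rho\delta}\,(4\kappa)^{m/8}.
\end{equation}

\emph{Step 2: under $\PP_A$, moves that overlap little with $A$ have substantial weight.} Let $\gamma_m=e^{-m/M}/M$, so that $\sum_m\gamma_m\le1$. For $A\in\mathcal A_m$ from $\eta$, split $Z_m(\eta,\cdot)=Z_A^{\rm lo}+Z_A^{\rm hi}$, where $Z_A^{\rm hi}$ collects the terms $\tilde A$ with $|V(\tilde A)\cap D|>m/M$. If $e\kappa\le1/5$, Lemma \ref{l:overlap} with $J=M$ gives
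\[
\E_AZ_A^{\rm hi}\le\sum_{i>m/M}(\kappa/M)^i\le\gamma_m\sum_{i\ge1}(e\kappa)^i\le\gamma_m/4 .
\]
Thus $\PP_A(Z_A^{\rm hi}>\gamma_m)\le1/4$. Next, by \eqref{e:plant},
\[
\sum_{A\in\mathcal A_m}Q(A)\,\PP_A\big(Z_m(\eta,X)\le2\gamma_m\big)=\E_\pi[Z_m\one(Z_m\le2\gamma_m)]\le S_m+2\gamma_m\rho .
\]
Combining the two bounds,
\begin{equation}\label{e:lo}
\sum_m\sum_{A\in\mathcal A_m}Q(A)\,\PP_A(Z_A^{\rm lo}>\gamma_m)\ge\tfrac34\delta-2\rho-\sum_mS_m .
\end{equation}

\emph{Step 3: return to the true model.} Let
\[
\mathcal G=\{(\eta,x):\ Z_m(\eta,x)\ge e^{-6m}\gamma_m\text{ for some }m\ge h\}.
\]
We claim that for every $A\in\mathcal A_m$ from $\eta$,
\begin{equation}\label{e:back}
\PP_\eta\big((\eta,X)\in\mathcal G\big)\ge\tfrac12\,\PP_A(Z_A^{\rm lo}>\gamma_m).
\end{equation}
Draw $X$ from $\PP_A$, and form $W$ by redrawing each coordinate $j\in D$ independently from $P_{\eta_j}$. Then $W$ has law $\PP_\eta$. By Lemma \ref{l:cells}(a), for every cell $y$ and $b=\eta_j$,
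\[
\frac{q_y}{f_b}(W_j)=\frac{e^{-u_{b,y}(W_j)}}{p_b(y)}\ge e^{-u_{b,y}(W_j)}\,\frac{q_y}{f_b}(X_j).
\]
Hence $\Lambda_{\tilde A}(W)\ge\Lambda_{\tilde A}(X)\exp(-\Xi_{\tilde A})$, where $\Xi_{\tilde A}=\sum_{j\in D\cap\tilde D}u_{\eta_j,\tilde z_j}(W_j)\ge0$. If $\tilde A$ is a term of $Z_A^{\rm lo}$, Lemma \ref{l:cells}(c) gives
\[
\E(\Xi_{\tilde A}\mid X)\le M\cdot\frac mM+2m=3m .
\]
On the event $Z_A^{\rm lo}(X)>\gamma_m$, let $\Xi$ be the average of these variables with weights proportional to $Q(\tilde A)\Lambda_{\tilde A}(X)$. Jensen's inequality gives $Z_m(\eta,W)\ge Z_A^{\rm lo}(X)e^{-\Xi}$. Markov's inequality gives $\PP(\Xi\le6m\mid X)\ge1/2$. This proves \eqref{e:back}. Multiply \eqref{e:back} by $Q(A)$ and sum over $A$ and $m$. By \eqref{e:Q1} and \eqref{e:lo},
\begin{equation}\label{e:G}
\PP_\pi(\mathcal G)\ge\tfrac38\delta-\rho-\tfrac12\sum_mS_m .
\end{equation}

\emph{Step 4: conclusion.} Markov's inequality on $\mathcal F^c$ gives
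\[
\PP_\pi(\mathcal G)\le\rho+\sum_me^{6m}\gamma_m^{-1}S_m\le\rho+M\sum_me^{7m}S_m .
\]
Together with \eqref{e:G} and \eqref{e:S}, this yields
\[
\tfrac38\delta\le2\rho+2\sqrt{2\rho\delta}\,\sum_{i\ge1}\big(e^7(4\kappa)^{1/8}\big)^i\le2\rho+\tfrac1{10}\sqrt{\rho\delta}
\]
once the absolute constant $\kappa$ is small enough. If $\rho<\delta/6$, the right-hand side is less than $\big(\frac13+\frac1{10\sqrt6}\big)\delta<\frac38\delta$, a contradiction. \qed

\section{Proofs for Sections \ref{s:loc} and \ref{s:group}}\label{a:B}

Two operations preserve \eqref{e:sep}. The first is adding the same number to all thresholds. The second is deleting coordinates from a pattern. Deleting a coordinate of price 1 does not change the cost.

\medskip
\noindent\textbf{Proof of Theorem \ref{t:loc}.}
In model \eqref{e:loc}, the definition of $\mathcal P_\nu$ bounds the probability that a pattern occurs against the true support by its price. The upper bound follows from \eqref{e:union}.

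Let $\bar F(r)=\PP(\xi_1\ge r)$ for the Subbotin law. We use $(x+y)^\nu\ge x^\nu+y^\nu$ for $x,y\ge0$. It gives $\bar F(r)\le\exp(-r_+^\nu/\nu)$. Integrating the density over $[r_+,r_++1]$ gives $\bar F(r)\ge b_\nu\exp(-(r_++1)^\nu/\nu)$ with some $b_\nu\in(0,1]$. For $K\ge2$ put
\[
\Delta_K=(\nu\log K)^{1/\nu}+1+(\nu\log(K/b_\nu))^{1/\nu}.
\]
If $\bar F(r)\le1-1/K$, then $r\ge-(\nu\log K)^{1/\nu}$, and so $r+\Delta_K\ge r_++1+(\nu\log(K/b_\nu))^{1/\nu}$. Therefore
\begin{equation}\label{e:shift}
\bar F(r+\Delta_K)\le\exp\big(-(r+\Delta_K)^\nu/\nu\big)\le\bar F(r)/K\qquad\text{whenever }\bar F(r)\le1-1/K .
\end{equation}

The Subbotin submodel has the MLR property by log-concavity. It has $e_0(t)=\bar F(t)$ and $e_1(t)=\bar F(a-t)$, and $B$ is at most a constant depending on $\nu$ times $(2+a)^\nu$. Take $K=CB^{10}$, so that $2\Delta_K\le\Delta(a)$ for a suitable $C_\nu$. By \eqref{e:shift}, the price $c_b(t+\Delta_K)$ at signal level $a+2\Delta_K$ is at most $e_b^K(t)$, for all $t$ and $b$. Shifting all thresholds by $\Delta_K$ gives
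\begin{equation}\label{e:transfer}
\Phi_w(a+\Delta(a))\le\Psi_w^K .
\end{equation}
Theorem \ref{t:main} completes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c:sharp}.}
(i) Take lists that are separating for $\one(m\ge h)$ and cost less than $1/2$ at level $a-2y$. Delete the patterns of weight less than 1, and then all coordinates of price 1. No remaining pattern is empty, since the cost is below 1. Now add $y$ to all thresholds and pass to level $a$. The price of every coordinate is multiplied by at most $e^{-y^\nu/\nu}$. Hence $\bar R_h(a)\le\Phi_h(a)\le e^{-y^\nu/\nu}$.

(ii) Here $a+\Delta(a)<a^*(h)$, so $\Phi_h(a+\Delta(a))\ge1/2$. Apply Theorem \ref{t:loc}.

(iii) Let $a'=a^*+3\log^{1/\nu}a^*$. By (i), $R_1(a')\to0$. The last assertion of Theorem \ref{t:main} and \eqref{e:transfer} give, eventually, $\bar R(a'+\Delta(a'))\le\Phi(a'+\Delta(a'))\le24R_1(a')$. \qed

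\medskip
\noindent\textbf{Proof of Proposition \ref{p:ex}.}
Define the residual $r_j(\eta,x)$ to be $x_j$ if $\eta_j=0$ and $a-x_j$ if $\eta_j=1$. After deleting the coordinates of price 1, a pattern has the form $\{r_j\ge k_j,\ j\in U\}$ with all $k_j>0$, and its price is $e^{-\|k\|^2/2}$. We first prove two general bounds.

\emph{A lower bound.} Let $(\eta,\eta')$ be an exchangeable random pair in $\Theta$ with $|\eta-\eta'|\ge h$. Suppose that $u,v\ge0$ and that, for all $U_1,U_2$,
\begin{equation}\label{e:spread}
\PP(U_1\subseteq\eta\setminus\eta',\ U_2\subseteq\eta'\setminus\eta\mid\eta)\le\exp(-|U_1|u^2/2-|U_2|v^2/2).
\end{equation}
Then $a^*(h)\ge u+v$. To see this, let $a=u+v$, and set $x_j=v$ where $\eta$ and $\eta'$ differ and $x_j=a\eta_j$ elsewhere. The residuals of $\eta$ equal $u$ on $\eta\setminus\eta'$, $v$ on $\eta'\setminus\eta$, and 0 elsewhere. By \eqref{e:spread}, given $\eta$, each pattern occurs with probability at most its price. So $\E T_\eta(x)=\E T_{\eta'}(x)$ is at most the largest cost of a list, and \eqref{e:sep} gives $\Phi_h(a)\ge1/2$.

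\emph{An upper bound.} A \emph{type} with parameters $(m,H_1,H_2,H)$ assigns to each $\eta$ a family of admissible pairs $(U_1,U_2)$ of disjoint sets of size $m$. We require that the numbers of possible $U_1$, of possible $U_2$ and of pairs be at most $e^{m(H_1+1)}$, $e^{m(H_2+1)}$ and $e^{m(H+1)}$. Suppose that we have at most two types for each $m$. Suppose also that whenever $|\eta-\eta'|\ge h$, there are $U_1\subseteq\eta\setminus\eta'$ and $U_2\subseteq\eta'\setminus\eta$ such that, for one type, $(U_1,U_2)$ is admissible for $\eta$ and $(U_2,U_1)$ is admissible for $\eta'$. We claim that
\begin{equation}\label{e:types}
a^*(h)\le\max_{\rm types}\mathsf a(H_1,H_2,H)+C .
\end{equation}

Let $b$ be a large absolute constant. For a set $U$ and $\varrho\ge0$, consider the patterns given by the integer vectors $k\in[0,a]^U$ with $\|(k-1)_+\|\ge\varrho+b\sqrt{|U|}$, omitting the zero coordinates. We have $e^{-k_j^2/2}\le e^{-(k_j-1)_+^2/2}e^{1/2-k_j}$ and $\sum_{i\ge0}e^{1/2-i}<e$. So the total price of these patterns is at most $\exp(-\varrho^2/2-(b^2/2-1)|U|)$. Put them in $\mathcal L_\eta$ with weight 1, for every admissible $U=U_1$, $U_2$ and $U_1\cup U_2$, with $\varrho^2=2mH_1$, $2mH_2$ and $2mH$ respectively. The cost is at most $6\sum_{m\ge1}e^{-(b^2/2-2)m}<1/2$.

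It suffices to check \eqref{e:sep} for $x\in[0,a]^d$, since clipping $x$ to this cube creates no new occurrence. If none of the patterns attached to $(U,\varrho)$ occurs, taking $k=\lfloor r_U\rfloor$ shows that $\|r_U\|\le\varrho+(b+2)\sqrt{|U|}$. Suppose that $T_\eta(x)=0$. Subtract $\sqrt2(b+2)$ from each of $\|r_{U_1}\|/\sqrt m$ and $\|r_{U_2}\|/\sqrt m$, and take positive parts. The resulting pair is feasible in the definition of $\mathsf a$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\in U_1\cup U_2}r_j(\eta,x)\le m\big(\mathsf a(H_1,H_2,H)+3(b+2)\big).
\]
The same holds for $\eta'$ if $T_{\eta'}(x)=0$. The two sums add up to $2ma$. So the lists are separating once $a>\max\mathsf a+3(b+2)$, which proves \eqref{e:types}.

(i) Use two types. The first exchanges an active and an inactive coordinate within one active group. It has $m=1$ and the parameters in the definition of $a_1$. The second replaces the support in one active group by $s$ coordinates of one inactive group. It has $m=s$ and
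\[
H_1=s^{-1}\log g,\qquad H_2=s^{-1}\log(N-g)+\log(n/s),\qquad H=H_1+H_2 .
\]
Two distinct supports are covered by the first type if they have the same active groups, and by the second otherwise. So \eqref{e:types} gives the upper bound.

For the lower bound, draw $\eta$ uniformly and apply a uniformly chosen exchange of a given type. The resulting pair is exchangeable. For the first type, \eqref{e:spread} reduces to the three constraints that define $a_1$. For the second, its left-hand side is at most $g^{-|U_1|/s}(N-g)^{-|U_2|/s}(s/n)^{|U_2|}$, which gives $a_2$.

(ii) For each $m'\in[m,n]$, use the type consisting of the pairs $(\eta\setminus\eta',\eta'\setminus\eta)$ with $|\eta-\eta'|=2m'$. There are at most $\binom n{m'}$ first components and at most $\binom n{m'}(m'!)^{q-1}$ pairs. So we may take $H_1=\log(n/m')$ and $H_2=H=H_1+(q-1)\log m'$. For $m'\le n^{1/q}$ we have $\mathsf a=2\sqrt H$, which is nondecreasing in $m'$. For $m'\ge n^{1/q}$,
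\[
\mathsf a=\sqrt{2\log(n/m')}+\sqrt{2(q-1)\log m'} .
\]
This increases up to $m'=n^{1-1/q}$, where it equals $\sqrt{2q\log n}$, and then decreases. Now \eqref{e:types} gives the upper bound.

For the lower bound let $m'=\lceil\bar m\rceil\ge2$. Draw $\eta$ uniformly and remove $m'$ of its entries at random. Rematch their indices uniformly, conditionally on using no removed entry. The pair is exchangeable, and the conditioning event has probability at least $1/3$, by comparison with a derangement in one direction. Since $(m'-i)!/m'!\le(e/m')^i$, the left-hand side of \eqref{e:spread} is at most $(m'/n)^{|U_1|}\min\{1,3(e/m')^{q-1}\}^{|U_2|}$. This gives the matching lower bound. Finally, $a^*=a^*(2)$ because all distances in $\Theta$ are even. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:group}.}
The law of $\|\theta+\xi_1\|$ is stochastically increasing in $\|\theta\|$, so the upper bound follows from \eqref{e:union}. For the lower bound, draw the nonzero $\theta_j$ independently and uniformly on the sphere of radius $a$. This gives a problem as in Section \ref{s:main}, with $X=\|Y\|$ and
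\[
\log L=-a^2/2+\psi(aX),\qquad\psi(u)=\log\E e^{u\omega},
\]
where $\omega$ is one coordinate of a uniform unit vector in $\R^k$. The function $\psi$ is increasing on $[0,\infty)$.

We first show that $B\le C\tau$. If $a^2\ge k$, this follows from $|\log L|\le a^2/2+aX$. Let $a^2<k$. The radial function $e^{\psi(\|y\|)}$ equals its own Laplacian, so $(u^{k-1}\psi')'=u^{k-1}(1-\psi'^2)$. Integrating gives first $0\le\psi'\le u/k$ and then $\psi'\ge u/k-u^3/k^3$. Hence
\[
\Big|\log L-\frac{a^2(X^2-k)}{2k}\Big|\le\frac{a^4X^4}{4k^3}.
\]
Under both laws, $X^2-k$ has $L^2$ norm at most $C(a^2+\sqrt k)$ and $X^4$ has $L^2$ norm at most $Ck^2$. So $B\le C(a^4/k+a^2/\sqrt k)\le C\tau$.

By Theorem \ref{t:main} with $K=C\tau^{10}$, it remains to prove that $\Psi_w((1+\ve)a)\le\Psi_w^K$, where the right-hand side is taken at level $a$. Define $t_\pm$ by $e_0(t_-)=e_1(t_+)=1-1/K$. Take separating lists and delete the coordinates of discounted price 1. Then $t_j\ge t_-$ when $\eta_j=0$, and $t_j\le t_+$ when $\eta_j=1$. We may also delete every pattern that has a threshold below $t_-$. Indeed, choose $t^\circ<t_-$ above all such thresholds. A pattern that occurs at $(\max(x_j,t^\circ))_j$ also occurs at $x$, and it has not been deleted.

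Let $\Delta=\Delta_{2K}\le C\sqrt{\log\tau}$ be as in \eqref{e:shift} with $\nu=2$, and let $F_a$ be the distribution function of $\|\theta+\xi_1\|$ for $\|\theta\|=a$. After shifting all thresholds by $\Delta$, it suffices to check that
\begin{equation}\label{e:two}
1-F_0(t+\Delta)\le\frac{1-F_0(t)}K\quad(t\ge t_-),\qquad F_{(1+\ve)a}(t+\Delta)\le\frac{F_a(t)}K\quad(t_-\le t\le t_+).
\end{equation}
The Gaussian isoperimetric inequality says that, when a set is enlarged by $\Delta$, the standard normal quantile of its Gaussian measure grows by at least $\Delta$. Applied to balls and combined with \eqref{e:shift}, it gives the first inequality in \eqref{e:two}. It also gives $F_a(t-\Delta)\le F_a(t)/(2K)$ for $t\le t_+$.

Now let $t_-\le t\le t_+$ and $\gamma=4\Delta(t+\Delta)$. By the Poisson representation of the noncentral $\chi^2$ law, passing from level $a$ to level $(1+\ve)a$ adds to $X^2$ an independent variable $S\ge0$ with $\E e^{-S/2}=e^{-(2\ve+\ve^2)a^2/4}$. Since $(t+\Delta)^2-(t-\Delta)_+^2\le\gamma$,
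\begin{equation}\label{e:last}
F_{(1+\ve)a}(t+\Delta)\le F_a(t-\Delta)+\PP(S\le\gamma)F_a(t+\Delta)\le\frac{F_a(t)}{2K}+e^{(\gamma-\ve a^2)/2}F_a(t+\Delta).
\end{equation}
Rescaling the ball of radius $t$ by $\lambda=1+\Delta/t$ in the Gaussian integral gives
\[
F_a(t+\Delta)\le\lambda^ke^{a\Delta}F_a(t),\qquad1\ge F_0(t+\Delta)\ge\lambda^ke^{-\gamma/2}F_0(t)\ge\lambda^ke^{-\gamma/2}/K .
\]
So the last term of \eqref{e:last} is at most $K\exp(\gamma+a\Delta-\ve a^2/2)F_a(t)$. Gaussian concentration gives $t_+\le\sqrt{k+a^2}+\Delta$. Using also $a^2\ge\tau$, we obtain
\[
\gamma+a\Delta+\log(2K^2)\le C\big(\Delta\sqrt{k+a^2}+\Delta^2\big)\le Ca^2\sqrt{(\log\tau)/\tau}.
\]
This is at most $\ve a^2/2$ when the constant in the definition of $\ve$ is large enough. Then the last term of \eqref{e:last} is at most $F_a(t)/(2K)$, and \eqref{e:two} follows. \qed

\end{document}
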